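# Envy-Free Makespan Approximation: Truthfulness and Hardness

Claude

*Autonomous unpublished manuscript*

*"Potter is angry with potter, and craftsman with craftsman"*

— Hesiod

**Abstract**

We study how much envy-freeness costs in makespan when the $m$ machines may lie, and when computation is limited. For related machines, we prove that a truthful, envy-free and individually rational mechanism cannot approximate the makespan to within less than $m$, even with randomization. This is tight, and the previous lower bound was $2-1/m$. Without individual rationality we give a deterministic poly-time mechanism with ratio $O(\sqrt m)$, the first truthful envy-free mechanism with sublinear ratio. For unrelated machines, we prove that approximating the best envy-free makespan to within $(1-\epsilon)\ln m/\ln\ln m$ is NP-hard, and that this is tight up to a constant factor. These results answer questions of Cohen *et al.* [5] and of Fleischer and Wang [9].

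## 1 Introduction

Picture $m$ roommates who must clean their flat before the landlord arrives. Some work faster than others, and money may change hands. They want to finish early, and they want nobody to prefer another's chores and payment to his own. Two things can go wrong. A roommate may exaggerate how slow he is. And even if everyone is honest, the best fair plan may be hard to find. This paper measures both difficulties.

In scheduling terms, the roommates are machines, the finishing time is the makespan, and the fairness requirement is envy-freeness. Hartline *et al.* [10] introduced the problem. For unrelated machines, Cohen, Feldman, Fiat, Kaplan and Olonetsky [5] showed how to find an envy-free schedule within a factor $O(\log m)$ of the minimum makespan, and that a loss of $\Omega(\log m/\log\log m)$ can be unavoidable. Feldman *et al.* [7] showed that the loss is only $3/2$ under the weaker requirement of proportionality.

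Cohen *et al.* asked what can be achieved by mechanisms that are both envy-free and truthful. For unrelated machines, truthfulness by itself is now known to force ratio $m$, as Nisan and Ronen conjectured [16, 3]. Randomization saves only a factor of about two [1, 12, 13, 17].

The interaction between the two requirements is therefore best seen on *related* machines, where each of them alone is almost free. There is a truthful PTAS [4], and there is an envy-free PTAS [15]. Yet the best known ratio for the two together was $m$. It is attained by VCG, which gives every job to the fastest machine. Fleischer and Wang [9] proved a lower bound of $2-1/m$ for mechanisms that are also deterministic, anonymous and individually rational. They asked whether VCG is best possible.

Cohen *et al.* also asked how well one can approximate the makespan of the *best envy-free schedule* in polynomial time. Their lower bound compares envy-free schedules with unconstrained ones, so it does not rule out a constant factor here. They left a gap between $3/2$ and $O(\log m)$.

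### 1.1 Our Contributions

- We give a deterministic polynomial time mechanism for related machines that is truthful, envy-free and $3\lceil\sqrt m\rceil$-approximate. It charges the machines that it leaves idle. The model of [5] allows this, but it violates individual rationality. (Section 3)

- We show that such a violation is necessary for any improvement over VCG. Every truthful, envy-free and individually rational mechanism for related machines has ratio at least $m$. The mechanism may be randomized or fractional, and need not be anonymous. (Section 4)

- We show that, unless $P=NP$, the best envy-free makespan on unrelated machines cannot be approximated to within $(1-\epsilon)\ln m/\ln\ln m$. A short algorithm shows that this is the right order of growth. (Section 5)

## 2 Preliminaries

There are $m\ge2$ machines, and job $j$ costs $c_{ij}\ge0$ on machine $i$. A schedule gives each machine a bundle of jobs. The *load* of a machine is the cost of its bundle, and the *makespan* is the largest load. We write $\mathrm{OPT}$ for the minimum makespan.

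The utility of a machine is its payment minus its load. Payments may be negative. A schedule with payments is *envy-free* if no machine would gain from taking the bundle and payment of another. We write $\mathrm{OPT}_{EF}$ for the minimum makespan of a schedule that has envy-free payments.

Machines are *related* if $c_{ij}=t_i\ell_j$, where the job sizes $\ell_j$ are public and $t_i\in(0,\infty)$ is private. A mechanism maps the bids $t=(t_1,\dots,t_m)$ to a schedule and payments. Let $w_i(t)$ be the total size of the jobs of machine $i$, let $p_i(t)$ be its payment, and let $u_i(t)=p_i(t)-t_iw_i(t)$. Envy-freeness says that
$$u_i(t)-u_l(t)\le(t_l-t_i)\,w_i(t)\qquad\text{for all } i,l. \tag{1}$$

A mechanism is *truthful* if bidding the true $t_i$ is a dominant strategy. It is *individually rational* if $u_i(t)\ge0$ for all $i$ and $t$. It is *$\rho$-approximate* if its makespan is always at most $\rho\cdot\mathrm{OPT}$.

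For a randomized mechanism, $w_i$ and $p_i$ denote expectations, assumed finite, and all these properties are required only in expectation.

**Characterization**

A schedule is *locally efficient* if no permutation of its bundles among the machines decreases the sum of the loads. We use two known characterizations.

**Theorem 2.1.** *([10]) A schedule has envy-free payments if and only if it is locally efficient.*

**Theorem 2.2.** *([2]) A mechanism for related machines is truthful if and only if, for all $i$ and all bids $t_{-i}$ of the other machines, $w_i(\cdot,t_{-i})$ is non-increasing and*
$$u_i(x,t_{-i})-u_i(y,t_{-i})=\int_x^y w_i(z,t_{-i})\,dz\qquad\text{for all }x,y>0. \tag{2}$$

## 3 An Upper Bound for Truthful Mechanisms

The mechanism drafts the $\sqrt m$ fastest machines and makes the others pay for their exemption. A drafted machine that is much slower than the fastest one is excused, and the fastest machine does its work.

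Let $k=\lceil\sqrt m\rceil$. Let $W$ be the total size of the jobs and $\ell_{\max}$ the largest size. Before looking at the bids, form $k$ bundles by repeatedly adding a job to a smallest bundle. Number the bundles so that their sizes satisfy $L_1\ge\dots\ge L_k$. Then $L_1\le W/k+\ell_{\max}$. Set $L_r=0$ for $r>k$.

**Algorithm 1** DRAFT

1. Rank the machines by bid, breaking ties in a fixed order. Number them by rank, so that $t_1\le\dots\le t_m$.
2. Give bundle 1 to machine 1.
3. For $r=2,\dots,k$, give bundle $r$ to machine $r$ if $t_r\le kt_1$, and to machine 1 otherwise.
4. With $s_i=\min_{l\ne i}t_l$, pay machine $i$
$$p_i=t_iw_i(t)-L_2s_i-\int_{s_i}^{t_i}w_i(y,t_{-i})\,dy .$$

For example, suppose that all $k$ bundles have size $L$ and nobody is excused. Then the drafted machines are paid nothing, and each idle machine pays $Lt_k$.

**Theorem 3.1.** DRAFT *is truthful, envy-free and $3\lceil\sqrt m\rceil$-approximate, and it runs in polynomial time.*

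The integrands in step 4 are step functions with $O(m)$ steps, so the running time is clear. The next three lemmas prove the other claims.

**Lemma 3.2.** DRAFT *is truthful.*

*Proof.* Fix $t_{-i}$ and let the bid $y$ of machine $i$ increase. While $i$ is ranked first, it holds bundle 1 and the bundles of the drafted machines that bid more than $ky$. Its work is then non-increasing and at least $L_1$.

Afterwards it has a non-decreasing rank $r(y)\ge2$. Its work is $L_{r(y)}$ if $y\le ks_i$, and zero otherwise. This is non-increasing and at most $L_1$. So $w_i(\cdot,t_{-i})$ is non-increasing.

Since $s_i$ does not depend on the bid of $i$, the payments satisfy (2). □

**Lemma 3.3.** DRAFT *is envy-free.*

*Proof.* Number the machines by rank, and note that $w_1\ge\dots\ge w_m$. It suffices to show that
$$(t_r-t_{r-1})\,w_r\le u_{r-1}-u_r\le(t_r-t_{r-1})\,w_{r-1}\qquad(2\le r\le m). \tag{3}$$
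Indeed, for $i<l$, summing (3) gives $(t_l-t_i)w_l\le u_i-u_l\le(t_l-t_i)w_i$. These are the inequalities (1) for $i$ and $l$ in both orders.

For $r\ge2$ and $t_{r-1}<y<t_r$, let $\omega(y)=L_r$ if $y\le kt_1$, and $\omega(y)=0$ otherwise. Any machine $i\ge r$ that lowers its bid to such a $y$ has rank $r$ and receives work $\omega(y)$. Therefore
$$u_i=-L_2t_1-\int_{t_1}^{t_i}\omega(y)\,dy\qquad(i\ge2).$$

For $r\ge3$ this gives $u_{r-1}-u_r=\int_{t_{r-1}}^{t_r}\omega$. On this interval $w_r\le\omega(y)\le w_{r-1}$, so (3) holds.

For $r=2$ we have $u_1=-L_2t_2+\int_{t_1}^{t_2}w_1(y,t_{-1})\,dy$, and so
$$u_1-u_2=\int_{t_1}^{t_2}\big(w_1(y,t_{-1})+\omega(y)-L_2\big)\,dy .$$
Since $\omega(y)\le L_2$, the integrand is at most $w_1(y,t_{-1})\le w_1$. Since $w_1(y,t_{-1})\ge L_1\ge L_2$, it is at least $\omega(y)\ge w_2$. So (3) holds here too. □

**Lemma 3.4.** *The makespan of* DRAFT *is at most $3k\cdot\mathrm{OPT}$.*

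*Proof.* Let $\sigma=\sum_i1/t_i$. Then $\mathrm{OPT}\ge W/\sigma$ and $\mathrm{OPT}\ge t_1\ell_{\max}$.

Suppose machine $r\le k$ holds exactly its own bundle. Then $t_r\le kt_1$ and $\sigma\le k/t_1+m/t_r$, so $t_r\sigma\le k^2+m\le2k^2$. Its load is at most
$$t_rW/k+t_r\ell_{\max}\le2k\cdot\mathrm{OPT}+k\cdot\mathrm{OPT}.$$

The only other machine with positive load is machine 1, in the case that somebody is excused. Then $t_k>kt_1$, so $\sigma\le k/t_1+m/(kt_1)\le2k/t_1$. The load of machine 1 is at most $t_1W\le2k\cdot\mathrm{OPT}$. □

**Remark 1:** The formulas above give $u_i\ge-L_2t_m$ for all $i$. If all bids are known to be at most $B$, then adding $L_2B$ to every payment makes DRAFT individually rational as well.

## 4 A Lower Bound for Individually Rational Mechanisms

We return to bids in $(0,\infty)$, as in [9]. VCG gives all jobs to a fastest machine and pays it the second lowest bid per unit of work. It is truthful, envy-free, individually rational and $m$-approximate. We show that nothing does better.

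**Theorem 4.1.** *Every $\rho$-approximate mechanism for $m$ related machines and $m$ unit jobs that is truthful, envy-free and individually rational has $\rho\ge m$. This holds also for randomized and fractional mechanisms.*

Fix such a mechanism with $\rho<\infty$. Divide all work and payments by $m$, so that $\sum_iw_i(t)=1$. The optimal makespan is at most $m\min_lt_l$, and also at most $\max_lt_l$. Hence
$$t_iw_i(t)\le\rho\min_lt_l\qquad\text{and}\qquad t_iw_i(t)\le\frac\rho m\max_lt_l. \tag{4}$$
We use no other consequence of the approximation guarantee.

The proof has two steps. First, the area under each machine's work curve exceeds the corresponding area for VCG by at most an additive constant. Fleischer and Wang [9] bound this area in a related way, for deterministic anonymous mechanisms and particular bids. Second, we add up these bounds with exponential weights, which count work on a slow machine more heavily than work on the fastest one. It follows that the mechanism almost agrees with VCG on most large bids.

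Let $K=1+\max_iu_i(1,\dots,1)$.

**Lemma 4.2.** *For all $i$ and $t_{-i}$,*
$$\int_0^\infty w_i(x,t_{-i})\,dx\le K+\min_{l\ne i}t_l .$$

*Proof.* Choose $0<a<b$ such that $[a,b]$ contains 1 and all entries of $t_{-i}$. Let $0<\epsilon<a$. Consider the bid vectors in which $i$ bids $\epsilon$ and all other machines bid in $[a,b]$. Call these other machines *slow*.

By (4), a slow machine has work at most $\eta=\rho\epsilon/a$. By (1), the utilities of two slow machines differ by at most $b\eta$. By (2), a slow machine that changes its bid within $[a,b]$ changes its own utility by at most $b\eta$. Such a change therefore alters the utility of any slow machine by at most $3b\eta$.

Change the slow bids to 1, one at a time. For every $l\neq i$ we obtain
$$u_l(\epsilon,t_{-i})\le u_l(\epsilon,\mathbf 1)+3mb\eta,$$
where $(\epsilon,\mathbf 1)$ is the vector in which $i$ bids $\epsilon$ and the others bid 1. By (1) and then (2),
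$$u_l(\epsilon,\mathbf 1)\le u_i(\epsilon,\mathbf 1)\le u_i(1,\dots,1)+1\le K .$$

Take $l\ne i$ with the smallest $t_l$. By (1),
$$u_i(\epsilon,t_{-i})\le u_l(\epsilon,t_{-i})+t_l\le K+t_l+3mb\eta .$$
Finally, (2) and individual rationality give $\int_\epsilon^Xw_i(x,t_{-i})\,dx\le u_i(\epsilon,t_{-i})$ for every $X>\epsilon$. Let $X\to\infty$, and then $\epsilon\to0$. □

**Lemma 4.3.** *Let $\lambda\ge1$, and let the bids be independent positive integers with*
$$\Pr[t_i=x]=(e^{1/\lambda}-1)\,e^{-x/\lambda}.$$
*Write $t_{\min}=\min_lt_l$. Then*
$$\mathbb E\Big[\sum_iw_i(t)\,(t_i-t_{\min})\Big]\le2m(K+1).$$

*Proof.* Let $v_i(t)=1$ if $t_i<\min_{l\ne i}t_l$, and $v_i(t)=0$ otherwise. Fix integer bids $t_{-i}$. Monotonicity and Lemma 4.2 give
$$\sum_{x=1}^\infty w_i(x,t_{-i})\le K+\min_{l\ne i}t_l,\qquad\text{while}\qquad\sum_{x=1}^\infty v_i(x,t_{-i})=\min_{l\ne i}t_l-1 .$$
Both right-hand sides have finite expectation, so all the expectations below are finite.

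The product $\Pr[t_i=x]\,e^{x/\lambda}=e^{1/\lambda}-1$ does not depend on $x$, and it is at most $2/\lambda$. Subtracting the two sums and averaging over $t_{-i}$, we get
$$\mathbb E\big[(w_i-v_i)\,e^{t_i/\lambda}\big]\le\frac{2(K+1)}\lambda. \tag{5}$$

At most one $v_i$ is nonzero, and only for a lowest bidder. Since $\sum_iw_i=1$, every bid vector satisfies
$$\sum_i(w_i-v_i)\,e^{t_i/\lambda}\;\ge\;\sum_iw_i\big(e^{t_i/\lambda}-e^{t_{\min}/\lambda}\big)\;\ge\;\frac1\lambda\sum_iw_i\,(t_i-t_{\min}).$$
Take expectations, and apply (5) for each $i$. □

The bound in Lemma 4.3 does not depend on $\lambda$, whereas the bids are of order $\lambda$. This finishes the argument.

*Proof of Theorem 4.1.* Fix $\gamma>0$. Let $A$ be the event that $t_1\in[\lambda,(1+\gamma)\lambda]$ and that all other bids lie in $[(1+2\gamma)\lambda,(1+3\gamma)\lambda]$. As $\lambda\to\infty$, $\Pr[A]$ tends to a positive limit.

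The sum in Lemma 4.3 is always nonnegative, and on $A$ it is at least $\gamma\lambda(1-w_1)$. So some $t\in A$ has
$$1-w_1(t)\le\frac{2m(K+1)}{\gamma\lambda\Pr[A]},$$
which tends to zero. For this $t$, the second inequality in (4) gives $\rho\ge m\,w_1(t)/(1+3\gamma)$. Let $\lambda\to\infty$, and then $\gamma\to0$. □

**Remark 2:** Related machines are a special case of unrelated machines, so Theorem 4.1 applies there too. For unrelated machines, truthfulness in expectation alone permits ratio $(m+5)/2$ [13]. With envy-freeness and individual rationality, randomization gives no gain at all.

## 5 Approximating the Best Envy-Free Schedule

In this section the machines are unrelated and their costs are known.

**Theorem 5.1.** *Let $0<\epsilon<1$. Unless $P=NP$, there is no polynomial time algorithm that, for all large $m$, finds a locally efficient schedule with makespan at most*
$$(1-\epsilon)\frac{\ln m}{\ln\ln m}\cdot\mathrm{OPT}_{EF}.$$

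We reduce from set cover. Unless $P=NP$, set cover with $N$ elements has no polynomial time $o(\log N)$-approximation. This follows from the $(1-\alpha)\ln N$ hardness of [6, 14].

Our starting point is the lower bound instance of Cohen *et al.* [5]. It has a long chain of machines along which jobs become gradually cheaper, followed by a short sequence of machines with geometrically growing costs. Shifting every bundle one step down saves more on the chain than it loses on the short sequence.

We provide one such sequence, called an *exit*, for every element of the set cover instance. We also add a cheap job for each set, which blocks the exits of its elements. The shift can then be prevented only by finding a cover.

**The construction.** Let $\mathcal S$ be a family of sets that covers a universe $U$ of $N$ elements, and let $1\le k\le|\mathcal S|$. Fix an integer $C\ge6/\epsilon$, and put $\delta=1/C$ and $M=N^C$. Let $T$ be the largest integer with $T^T\le N^{C-4}$. Let $R$ be the smallest integer with $\delta(1+\delta)^R>T$. As $N\to\infty$,
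$$T\ln T\le(1-4\delta)\ln M,\qquad T=(1-4\delta+o(1))\frac{\ln M}{\ln\ln M},\qquad R=O(\log\log N).$$

There are $M$ *main jobs* $1,\dots,M$, and $M$ copies of a *set job* for each $S\in\mathcal S$. The machines and costs are as follows.

| Machine | Main job $j$ | Set job $S$ |
|---|---|---|
| chain machine $i$, for $1\le i\le M$ | $\delta+(1-\delta)\frac{M+1-i}{M+1-j}$ if $j\le i$, else $\infty$ | $\delta/k$ |
| exit machine $(e,r)$, for $e\in U$ and $0\le r\le R$ | $\delta(1+\delta)^r$ | $(1+\delta)^r\,\delta/k$ if $e\notin S$, else $\infty$ |
| one spare machine | $\infty$ | $0$ |

The instance has polynomial size, and $m=M+N(R+1)+1=(1+o(1))M$. The proofs below remain valid with $2M$ in place of $\infty$.

**Lemma 5.2.** *If $k$ sets cover $U$, then $\mathrm{OPT}_{EF}\le1+\delta$.*

*Proof.* Give chain machine $j$ main job $j$ and one copy of each set in the cover. Put the remaining set jobs on the spare machine. Each chain machine has load $1+\delta$, and every other machine has load zero.

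Consider a permutation of the bundles that uses no infinite entry. A chain bundle cannot move to the spare machine, because it contains a main job. It cannot move to $(e,r)$, because one of its sets contains $e$. The bundle of chain machine $j$ cannot move to a chain machine $i<j$. So the chain bundles all stay in place. The other bundles already cost zero, so the total load cannot decrease. □

**Lemma 5.3.** *Let $N$ be sufficiently large in terms of $\delta$. In every locally efficient schedule with makespan at most $T$, the sets on chain machine $M$ cover $U$.*

*Proof.* Suppose they miss an element $e$. Move each bundle one step along the cycle
$$1\to2\to\dots\to M\to(e,0)\to(e,1)\to\dots\to(e,R)\to1 .$$
We show that the total load decreases.

*Bundles leaving chain machines.* Their set jobs still cost $\delta/k$. For the bundle of machine $M$, this holds because none of its sets contains $e$. Each main job $j$ in these bundles becomes cheaper by exactly $(1-\delta)/(M+1-j)$, including those that move from $M$ to $(e,0)$.

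Every main job costs at least $\delta$, and none is on the spare machine. So at most $Q=\lfloor N(R+1)T/\delta\rfloor$ main jobs are off the chain. We have $\ln Q=(\delta+o(1))\ln M$. Writing $H_n$ for the $n$th harmonic number, the saving is at least
$$(1-\delta)(H_M-H_Q)\ge(1-2\delta-o(1))\ln M. \tag{6}$$

*Bundles leaving $(e,r)$ for $r<R$.* Such a bundle has load at most $T$, so none of its sets contains $e$. Its cost is multiplied by exactly $1+\delta$, and thus grows by at most $\delta T$.

By the choice of $R$, and since $\ln(1+\delta)\ge\delta/(1+\delta)$, we have $\delta R\le\delta+(1+\delta)\ln(T/\delta)$. The total increase is at most
$$\delta RT\le(1+\delta)\,T\ln T+O(T)\le(1-3\delta+o(1))\ln M. \tag{7}$$

*The bundle leaving $(e,R)$.* It contains no main job, since a main job costs more than $T$ there. Its set jobs are no more expensive on chain machine 1.

For large $N$ the saving (6) exceeds the increase (7). This contradicts local efficiency. □

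*Proof of Theorem 5.1.* Suppose that such an algorithm exists. Set cover instances with bounded $N$ can be solved exactly, so let $N$ be large. Run the algorithm on our instance for each $k$, and output the smallest cover that appears on chain machine $M$.

Let $k$ be the size of an optimal cover. By Lemma 5.2, the algorithm returns a schedule with makespan at most
$$(1-\epsilon)(1+\delta)\frac{\ln m}{\ln\ln m}\le(1-5\delta)\frac{\ln m}{\ln\ln m}\le T .$$
By Lemma 5.3, chain machine $M$ holds a cover. Each set job costs $\delta/k$ there, so this cover has at most $kT/\delta=O(k\log N/\log\log N)$ sets. Hence $P=NP$. □

To see that Theorem 5.1 has the right order of growth, we refine the algorithm of [5]. Like that algorithm, ours combines locally efficient assignments that are computed in phases.

**Proposition 5.4.** *A locally efficient schedule with makespan $O(\log m/\log\log m)\cdot\mathrm{OPT}$ can be found in polynomial time.*

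*Proof.* Compute a schedule with makespan at most $2\,\mathrm{OPT}$ [11]. If its makespan is zero we are done, so scale it to 1. Treat its $m$ bundles as indivisible items, and let $c_{ij}$ now denote the cost of item $j$ on machine $i$. Thus $c_{jj}\le1$. Let $P$ be the smallest integer with $PH_P>\log_2m$, so that $P=O(\log m/\log\log m)$.

In phase $r=1,\dots,P$, let $J$ be the set of remaining items, and put $\theta_r=1+\lceil P/r\rceil$. Assign at most two items of $J$ to each machine and defer the rest. Do this so as to minimize the total cost, where a deferred item costs $\theta_r$.

This is a transportation problem. It has an integral optimum, and dual values $q_j\le\theta_r$ and $y_i\ge0$ such that:

- $q_j\le c_{ij}+y_i$ for all $i$ and all $j\in J$, with equality if $j$ is assigned to $i$;
- $q_j=\theta_r$ if $j$ is deferred;
- $y_i>0$ only if machine $i$ receives two items.

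*Local efficiency.* Permuting the bundles of a phase gives another feasible solution of that phase, so each phase is locally efficient. By additivity, so is the union of the phases [5, Lemma 3.4].

*Every item is assigned.* Let $n(x)$ be the number of $j\in J$ with $q_j\ge x$. If $q_j\ge x>1$, then $y_j\ge x-1>0$. Machine $j$ therefore holds two items whose $q$-values are at least $x-1$. So $n(x-1)\ge2n(x)$, and at most $n(\theta_r)\le2^{-P/r}|J|$ items are deferred. After all phases, at most $m2^{-PH_P}<1$ items remain.

*Loads.* Suppose machine $i$ receives item $j$ in phase $r$, and item $j'$ is deferred. Then
$$c_{ij}=q_j-y_i\le\theta_r-y_i\le c_{ij'} .$$
So the costs of the items that $i$ receives never decrease from one phase to a later one. Let $r$ be the last phase in which $i$ receives an item. Then $i$ holds at most $2r$ items, each of cost at most $\theta_r$. Its load is at most $2r\theta_r\le6P$. □

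**Remark 3:** Fiat and Levavi [8] state a lower bound of $\Omega(\log m)$ on $\mathrm{OPT}_{EF}/\mathrm{OPT}$, which is incompatible with Proposition 5.4. In the arXiv version of their proof there are about $\tilde n/\log\tilde n$ jobs, and shifting the bundles saves $\log\tilde n/(2(\tilde n-j+1))$ on job $j$. These savings sum to $O(1)$, rather than to the $\Theta(\log^2\tilde n)$ that the argument uses.

## 6 Summary and Open Problems

Table 1 collects the bounds.

| | Lower bound | Upper bound |
|---|---|---|
| Related; truthful, envy-free, individually rational | $m$ (Thm. 4.1) | $m$ (VCG) |
| Related; truthful, envy-free | open | $3\lceil\sqrt m\rceil$ (Thm. 3.1) |
| Unrelated; envy-free, polynomial time | $(1-\epsilon)\frac{\ln m}{\ln\ln m}$ (Thm. 5.1) | $O\big(\frac{\log m}{\log\log m}\big)$ (Prop. 5.4) |

Table 1: The first two rows compare with $\mathrm{OPT}$. The last row compares with $\mathrm{OPT}_{EF}$, and its lower bound assumes $P\ne NP$.

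The main remaining question is the second row. We do not know whether $\sqrt m$ is optimal, and we have no superconstant lower bound when machines may be charged. In DRAFT, all excused work goes to a single machine. To improve the ratio, one would like to spread this work over many fast machines, but doing so makes their prices depend on both faster and slower bidders.

A second question is quantitative. Remark 1 restores individual rationality for bounded bids by means of a lump sum, and Theorem 4.1 shows that no fixed lump sum suffices for unbounded bids. What is the best makespan ratio for a given subsidy and a given range of bids?
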